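\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A Short Proof of He's Bound]{A Short Proof of He's Bound for Zero-sum Subsequences of Length $kq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian $p$-group with exponent $q$ and Davenport constant $D$, let $d=\lceil D/q\rceil$, and let $s_{kq}(G)$ be the least length that forces a sequence over $G$ to contain $kq$ terms with sum zero. He proved that $s_{kq}(G)\le(k+2d-2)q+3D-3$ for $k\ge d$ and $p\ge2d+3\lceil D/(2q)\rceil-3$. We give a one-page proof of the stronger bound $s_{kq}(G)\le\max\{kq+D-1,\,q+3D-3\}$ under the weaker hypothesis $p>d$. It uses Olson's group algebra identity, one maximal choice of pairs of terms, and B\'ezout's identity, and it treats all $k\ge d$ at once. Two supplements, not needed for that proof, remove the hypothesis on $p$ from He's theorem and show that $s_{kq}(G)=kq+D-1$ for $k>d$ and $p>2d$.
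\end{abstract}
\maketitle

\section*{Introduction}

The study of zero-sum subsequences of prescribed length begins with the theorem of Erd\H{o}s, Ginzburg and Ziv.

\begin{thm}
\cite{EGZ} Among any $2n-1$ elements of the cyclic group $C_n=\Z/n\Z$, repetition allowed, some $n$ add up to zero.
\end{thm}

We write $[a,b]$ for the set of integers from $a$ to $b$. Let $S=g_1\cdots g_N$ be a sequence over a finite abelian group $G$. We identify a subsequence with its set of indices $T\subseteq[1,N]$, so that its \emph{length} is $|T|$ and its \emph{sum} is $\sigma(T)=\sum_{i\in T}g_i$. It is \emph{zero-sum} if $\sigma(T)=0$. The Davenport constant $D(G)$ is the least $N$ for which every such $S$ has a nonempty zero-sum subsequence, and $s_k(G)$ is the least $N$ for which every such $S$ has one of length exactly $k$.

The trivial group has $s_k=k$, and we set it aside. From now on $p$ is a prime, $G$ is a nontrivial finite abelian $p$-group, and
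\[
q=\exp(G),\qquad D=D(G),\qquad d=\lceil D/q\rceil.
\]
Appending $kq-1$ zeros to a sequence of length $D-1$ with no nonempty zero-sum subsequence shows that $s_{kq}(G)\ge kq+D-1$. Let $\ell(G)$ be the least positive integer such that equality holds for all $k\ge\ell(G)$. It is known that $\ell(G)\ge d$, see \cite{GHPS}, and this is expected to be sharp.

\begin{conjecture}\label{conj}
\cite{GHPS,Kubertin} If $k\ge d$, then $s_{kq}(G)=kq+D-1$.
\end{conjecture}

The conjecture is known for $d\le4$ and $p\ge2d-1$ by Han and Zhang \cite{HZ}, for $C_2^r$ by Sidorenko \cite{Sidorenko}, and for $C_q^3$ with $k\ge3$, where the last cases were settled by Zhang and Zhang \cite{ZZ}. Grynkiewicz \cite{Grynkiewicz} proved the equality for $k>d(d-1)/2$ and $p>d(d-1)$. For the whole range $k\ge d$, Kubertin \cite{Kubertin} adapted R\'onyai's polynomial method \cite{Ronyai} to bound $s_{kq}(C_q^d)$ by $(k+O(d^2))q$ for $p$ large, and He made the error linear in $d$.

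\begin{thm}\label{thm:he}
\cite{He} If $p\ge2d+3\big\lceil\frac{D}{2q}\big\rceil-3$ and $k\ge d$, then
\[
s_{kq}(G)\le(k+2d-2)q+3D-3.
\]
\end{thm}

He's proof has three stages. The polynomial method yields a zero-sum subsequence whose length lies in a given set of $d$ multiples of $q$. Complementation reduces the size of that set to $d/2$. These results are then applied to two parts of the sequence, with separate arguments for $d\le k\le2d-2$ and $2d-1\le k\le p$ and an induction for larger $k$. Grynkiewicz \cite{Grynkiewicz} rederived the first stage from a weighted Ax--Katz theorem, but we know of no other proof of the full statement.

Our main purpose is to give a direct proof that uses none of these stages. It yields the following.

\begin{thm}\label{thm:main}
If $p>d$ and $k\ge d$, then
\[
s_{kq}(G)\le\max\{kq+D-1,\ q+3D-3\}.
\]
\end{thm}

Theorem \ref{thm:main} contains Theorem \ref{thm:he}. Indeed, He's hypothesis forces $p\ge2d>d$, and both entries of the maximum are at most $kq+3D-3$. It also gives $\ell(G)\le2d+1$ for $p>d$, where the bound in \cite{He} was $p+d$ and that in \cite{Grynkiewicz} was quadratic in $d$.

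The idea is to set aside as many pairs of terms as possible, subject to a signed count of the zero-sum subsequences using one term from each pair remaining nonzero. Maximality makes all the unpaired terms interchangeable, and what is left is a question about a function of one integer. Choosing one term from each of several pairs is an old device. It occurs in the classical proofs of the Erd\H{o}s--Ginzburg--Ziv theorem, and the closest relative of our argument that we know is the binormal form of Enomoto, Frankl, Ito and Nomura \cite{EFIN}, on which Sidorenko's result rests.

For small $k$, a second and somewhat longer argument comes close to Conjecture \ref{conj}.

\begin{thm}\label{thm:sharp}
If $p>d$ and $k\ge d$, then $s_{kq}(G)\le kq+D-1+q/p$. If $p>2d$ and $kq\ge D-1+q/p$, then $s_{kq}(G)=kq+D-1$.
\end{thm}

In particular $\ell(G)\le d+1$ when $p>2d$, and Conjecture \ref{conj} holds for $C_p^r$ when $p>2r$.

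The next two sections contain the entire proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:he}. The rest is supplementary: we prove Theorem \ref{thm:sharp}, and we close with small primes and an open problem.

\section*{Preliminary Lemmas}

For a finite abelian group $H$, the group algebra $\F_p[H]$ has basis $X^h$, $h\in H$, with $X^gX^h=X^{g+h}$. Call an element of the form $X^g-X^h$ a \emph{difference}. The first lemma is Olson's, and we recall its proof.

\begin{lem}\label{lem:olson}
\cite{Olson} Let $H=C_{q_1}\oplus\cdots\oplus C_{q_r}$ be a $p$-group. Then $D(H)=1+\sum_j(q_j-1)$, and any product of $D(H)$ differences in $\F_p[H]$ is zero.
\end{lem}

\begin{proof}
Put $M=1+\sum_j(q_j-1)$ and let $e_1,\ldots,e_r$ be the standard generators. The ideal $I$ generated by the elements $1-X^{e_j}$ contains every difference. Since $(1-X^{e_j})^{q_j}=0$, we have $I^M=0$. If $h_1\cdots h_M$ had no nonempty zero-sum subsequence, the coefficient of $X^0$ in $\prod_i(1-X^{h_i})\in I^M$ would be $1$. Thus $D(H)\le M$. Taking $q_j-1$ copies of each $e_j$ shows that $D(H)\ge M$.
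\end{proof}

The second lemma is a variant of the periodicity theorem of Fine and Wilf \cite{FW}. A function $c$ on $[0,n]$ has \emph{period} $b$ if $c(u)=c(u+b)$ for all $u\in[0,n-b]$.

\begin{lem}\label{lem:period}
Let $a\ge1$ be prime to $p$, let $t\ge0$, and let $n\ge t+aq$. Suppose that $c:[0,n]\to\F_p$ has period $aq$ and that
\begin{equation}\label{eq:diff}
\sum_{j=0}^{t+q}(-1)^j\binom{t+q}{j}c(u+j)=0\qquad\text{for all }u\in[0,n-t-q].
\end{equation}
Then $c$ has period $q$.
\end{lem}

\begin{proof}
Define a linear functional $L$ on the polynomials of degree at most $n$ in $\F_p[y]$ by $L(y^u)=c(u)$. By hypothesis, $L$ kills all multiples of $1-y^{aq}$ and of $(1-y)^{t+q}$ in its domain.

The polynomial $Q=1+y^q+\cdots+y^{(a-1)q}$ is coprime to $1-y$, since $Q(1)=a\ne0$. So for $u\in[0,n-q]$ we can write $y^u=\alpha(1-y)^t+\beta Q$ with $\deg\beta<t$. Multiplying by $1-y^q=(1-y)^q$ gives
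\[
y^u-y^{u+q}=\alpha(1-y)^{t+q}+\beta(1-y^{aq}).
\]
The left side and the last term have degree at most $n$, hence so does the remaining term. Applying $L$ gives $c(u)=c(u+q)$.
\end{proof}

\section*{Olson's Method with Paired Terms}

\begin{proof}
(of Theorem \ref{thm:main}) Let $S=g_1\cdots g_N$ with $N\ge\max\{kq+D-1,\,q+3D-3\}$. Let $H=G\oplus C_q$, so that $D(H)=D+q-1$ by Lemma \ref{lem:olson}. In $\F_p[H]$ put
\[
z_i=X^{(g_i,1)},\qquad z_U=\prod_{i\in U}z_i.
\]
Thus $z_U=1$ exactly when $U$ is zero-sum and $q$ divides $|U|$. Write $\tau(f)$ for the coefficient of $X^0$ in $f\in\F_p[H]$.

\emph{Pairing.} Given $2m$ distinct indices $i_1,j_1,\ldots,i_m,j_m$, let $W$ be the set of the other $n=N-2m$ indices, and let
\[
P=(z_{i_1}-z_{j_1})\cdots(z_{i_m}-z_{j_m}).
\]
Choose the indices with $m$ as large as possible such that $\tau(Pz_U)\ne0$ for some $U\subseteq W$. A choice exists, because $m=0$ and $U=\emptyset$ qualify.

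By maximality, $\tau(P(z_i-z_j)z_U)=0$ for all distinct $i,j\in W$ and all $U\subseteq W\setminus\{i,j\}$. That is, exchanging one element of a subset of $W$ for another does not change its value under $U\mapsto\tau(Pz_U)$. Hence there is a nonzero function $c:[0,n]\to\F_p$ with
\[
\tau(Pz_U)=c(|U|)\qquad\text{for all }U\subseteq W.
\]
Also, $P$ is nonzero and equals $X^{(0,m)}$ times a product of $m$ differences in $\F_p[G]$. By Lemma \ref{lem:olson} and $N\ge q+3D-3$, we get
\[
t:=D-1-m\ge0,\qquad n\ge D(H)+2t.
\]

\emph{Periodicity.} For $u\in[0,n-t-q]$, take disjoint $U,V\subseteq W$ with $|U|=u$ and $|V|=t+q$. The sum in \eqref{eq:diff} is then
\[
\tau\Big(Pz_U\prod_{i\in V}(1-z_i)\Big),
\]
which is zero because the product contains $m+t+q=D(H)$ differences.

Since $n\ge D(H)$, there is a nonempty $B\subseteq W$ with $z_B=1$ and $|B|\le D(H)<(d+1)q$. Thus $|B|=aq$ with $1\le a\le d<p$, and $n\ge t+aq$. For every $U\subseteq W\setminus B$ we have $z_{U\cup B}=z_U$, so $c$ has period $aq$. By Lemma \ref{lem:period}, $c$ has period $q$.

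\emph{Conclusion.} Whenever $c(u)\ne0$, expanding $Pz_U$ with $|U|=u$ exhibits a set $T$ of size $m+u$ with $z_T=1$, made up of $U$ and one index from each pair. Some $u$ has $c(u)\ne0$, and it therefore satisfies $u\equiv-m\pmod q$. The integer $kq-m$ lies in the same residue class, and it lies in $[0,n]$ because $m\le D-1\le\min\{kq,N-kq\}$. Hence $c(kq-m)\ne0$, and the corresponding $T$ is a zero-sum subsequence of length $kq$.
\end{proof}

This completes the proof of He's theorem.

\section*{Sharper Bounds on Small Lengths}

We turn to Theorem \ref{thm:sharp}, whose proof is independent of the previous section. Identify subsets of $[1,N]$ with points of $\{0,1\}^N$. A function $F$ on these subsets is a unique multilinear polynomial, in which $x_M=\prod_{i\in M}x_i$ has coefficient
\begin{equation}\label{eq:coeff}
\sum_{T\subseteq M}(-1)^{|M|-|T|}F(T).
\end{equation}
In particular, a function of degree less than $K$ that vanishes on all sets of size less than $K$ is zero.

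We first show how to lower the degree of a function that vanishes on all sets of size $K$. The ideal of such functions was described by Heged\H{u}s and R\'onyai \cite{HR}, but we argue directly. Note that $q/u$ is $p$-integral for $1\le u<pq$, so it has a value in $\F_p$.

\begin{lem}\label{lem:divide}
Let $1\le K<pq$, and let $F:\{0,1\}^N\to\F_p$ be a nonzero function of degree $\delta\le N-K$ that vanishes on all sets of size $K$. Then some function $F_1$ of degree less than $\delta$ satisfies
\[
F_1(T)=\frac{q}{K-|T|}F(T)\qquad\text{whenever }|T|<K.
\]
\end{lem}

\begin{proof}
The prescribed values determine a unique $F_1$ of degree less than $K$. We must show that its coefficient \eqref{eq:coeff} vanishes when $\delta\le|M|<K$. Fix $A\subseteq M$ with $|A|=\delta$. It is enough to prove, for each $C\subseteq M\setminus A$, that
\begin{equation}\label{eq:goal}
\sum_{T\subseteq A}(-1)^{|T|}F_1(C\cup T)=0.
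\end{equation}
Since $N\ge K+\delta$, there is a set $B$ of size $n=K-|C|$ disjoint from $A\cup C$. For $T\subseteq A$ abbreviate $u=n-|T|\in[1,n]$. Every rational polynomial $f$ of degree at most $\delta$ on the subsets of $A\cup B$ satisfies
\begin{equation}\label{eq:average}
\sum_{T\subseteq A}(-1)^{|T|}\frac{q}{u}f(T)
=\sum_{T\subseteq A}(-1)^{|T|}\frac{q}{u\binom nu}\sum_{U\subseteq B,\ |U|=u}f(T\cup U).
\end{equation}
To check this, let $f=x_Ix_J$ with $I\subseteq A$, $J\subseteq B$ and $|I|+|J|\le\delta$. If $J$ is empty, the two sides agree term by term. If $|J|=j\ge1$, the left side is zero and the right side is
\[
q\binom nj^{-1}\sum_{T\subseteq A}(-1)^{|T|}x_I(T)\,\frac1u\binom uj.
\]
This is also zero, because $x_I(T)\frac1u\binom uj$ is a polynomial in $T$ of degree at most $|I|+j-1<|A|$.

The weights on the right of \eqref{eq:average} are $p$-integral, since
\[
\frac{q}{u\binom nu}=q\int_0^1y^{u-1}(1-y)^{n-u}\,dy
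\]
is an integer combination of $q/1,\ldots,q/n$. Now let $f$ be an integer polynomial of degree at most $\delta$ that reduces to $F(C\cup\cdot\,)$ modulo $p$. Each set $C\cup T\cup U$ has size $K$, so the right side of \eqref{eq:average} vanishes modulo $p$. This gives \eqref{eq:goal}.
\end{proof}

\begin{lem}\label{lem:lift}
Let $D-1+q/p\le K<pq$, and let $S$ be a sequence over $G$ of length $N\ge K+D-1$. If a subsequence $Y$ has $|Y|\le K$ and $|Y|\equiv K\pmod q$, then some subsequence of length $K$ has sum $\sigma(Y)$.
\end{lem}

\begin{proof}
We encode sums by binomial coefficients, as in \cite{He,Kubertin}. Write $G=\bigoplus_jC_{q_j}$, and let $\lambda_j(T)$ be an affine function with nonnegative integer coefficients that represents the $j$-th coordinate of $\sigma(T)-\sigma(Y)$. Consider the functions
\[
\psi(T)=\binom{\lambda_j(T)}{p^e}\bmod p,\qquad 1\le p^e<q_j.
\]
By \eqref{eq:coeff}, each has degree at most $p^e\le q/p$. By Lucas' theorem they are the base $p$ digits of the residues $\lambda_j(T)\bmod q_j$, so they all vanish at $T$ exactly when $\sigma(T)=\sigma(Y)$.

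Among the functions $F$ with $F(Y)\ne0$ and $\psi F=0$ for every $\psi$, choose one of least degree $\delta$. The function $\prod_\psi(1-\psi^{p-1})$ qualifies, so $\delta\le\sum_j(q_j-1)=D-1$.

If the lemma fails, then $|Y|<K$ and $F$ vanishes on all sets of size $K$. Take $F_1$ from Lemma \ref{lem:divide}. We have $F_1(Y)\ne0$, because $(K-|Y|)/q\in[1,p-1]$. Each $\psi F_1$ vanishes on all sets of size less than $K$ and has degree at most $D-2+q/p<K$, so it is zero. This contradicts the choice of $F$.
\end{proof}

\begin{proof}
(of Theorem \ref{thm:sharp}) By Lemma \ref{lem:olson} for $G\oplus C_q$, any $D+q-1$ terms contain a zero-sum subsequence of length $aq$ for some $a\in[1,d]$. Call such a subsequence a block.

For the first statement, put $K=D-1+q/p<pq$ and let $S$ have length $kq+K$. Remove blocks until the remainder $Y$ has $|Y|<D+q-1\le K+q$. Then $Y$ has the same sum as $S$, and $|Y|\equiv K\pmod q$, so $|Y|\le K$. Lemma \ref{lem:lift} gives $K$ terms with the same sum as $S$. The other $kq$ terms have sum zero.

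For the second statement, let $S$ have length $kq+D-1$. If $k<p$, apply Lemma \ref{lem:lift} with $K=kq$ and $Y=\emptyset$. If $k\ge p>2d$, remove a block, of length $aq$ say. Since $k-a\ge d+1$, induction on $k$ provides a zero-sum subsequence of length $(k-a)q$ in the remainder, to which we add the block.
\end{proof}

\section*{Closing Remarks and Open Problems}

The proof of Theorem \ref{thm:main} used $p>d$ only to find a period $aq$ with $a$ prime to $p$. For small primes, a substitute comes from a divisibility argument in the spirit of Ward's bound for divisible codes \cite{Ward}. We need Weisman's congruence \cite{Weisman} (see also \cite[Theorem 2.1]{Grynkiewicz}): if $q'>1$ is a power of $p$ and $v\ge q'$, then $(1-X)^v$ is divisible in $\Z[X]/(X^{q'}-1)$ by $p^s$, where $s=\lceil(v-q'+1)/\varphi(q')\rceil$ and $\varphi$ is Euler's function.

\begin{prop}\label{prop:allp}
For every prime $p$ and every $k\ge d$,
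\[
s_{kq}(G)\le\max\{kq+D-1,\ 2q+4D-5\}.
\]
\end{prop}

\begin{proof}
Follow the proof of Theorem \ref{thm:main}. Now $n\ge R+2t$, where $R=2D(H)-1$. Fix $W_0\subseteq W$ of size $R$. We claim that some $A,B\subseteq W_0$ have $z_A=z_B$ and $|A|\not\equiv|B|\pmod{pq}$.

Suppose not, work in $\Z[H]$, and let $\zeta$ be a primitive complex $pq$-th root of unity. Then there is an additive map $\Z[H]\to\Z[\zeta]$ with $z_U\mapsto\zeta^{|U|}$ for all $U\subseteq W_0$. It sends $\Pi=\prod_{i\in W_0}(1-z_i)$ to $(1-\zeta)^R$. With $e_j$ the standard generators of $H$, the element $\Pi$ lies in the ideal generated by the products $\prod_j(1-X^{e_j})^{v_j}$ with $\sum_jv_j=R$. Weisman's congruence, applied to each factor, shows that $p^s$ divides $\Pi$ for some $s$ with
\[
s\varphi(q)\ge R-D(H)+1>R/2.
\]
So $p^s$ divides $(1-\zeta)^R$. But $p$ is a unit times $(1-\zeta)^{p\varphi(q)}$, whence $s\varphi(q)\le R/p$. This contradiction proves the claim.

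We may write $|B|=b$ and $|A|=b+aq$, with $a\ge1$ prime to $p$. Adjoining subsets of $W\setminus W_0$ to $A$ and $B$ gives $c(u+b)=c(u+b+aq)$ for $0\le u<t$. Repeat the proof of Lemma \ref{lem:period} with $y^bQ$ in place of $Q$. The last term becomes $\beta y^b(1-y^{aq})$ with $\deg\beta<t$, which has degree at most $n$ and is killed by $L$. Thus $c$ has period $q$, and we conclude as before.
\end{proof}

It follows that $\ell(G)\le3d+2$ for every finite abelian $p$-group. It also follows that Theorem \ref{thm:he} is true with no hypothesis on $p$. For $d=1$ this is contained in Theorem \ref{thm:main}, and for $d\ge2$ we have $2q+4D-5\le(3d-2)q+3D-3$.

When $p>2d$, the only case of Conjecture \ref{conj} left by Theorem \ref{thm:sharp} is $k=d$ with $dq<D-1+q/p$. The loss comes from the degree of the functions $\psi$ in Lemma \ref{lem:lift}.

\begin{problem*}
Can the term $q/p$ be deleted from the first bound in Theorem \ref{thm:sharp}?
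\end{problem*}

\begin{thebibliography}{99}

\bibitem{EFIN} H. Enomoto, P. Frankl, N. Ito, and K. Nomura, \emph{Codes with given distances}, Graphs Combin. 3 (1987), 25--38.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg, and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Research Council Israel 10F (1961), 41--43.

\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{GHPS} W. Gao, D. Han, J. Peng, and F. Sun, \emph{On zero-sum subsequences of length $k\exp(G)$}, J. Combin. Theory Ser. A 125 (2014), 240--253.

\bibitem{Grynkiewicz} D. J. Grynkiewicz, \emph{A generalization of the Chevalley--Warning and Ax--Katz theorems with a view towards combinatorial number theory}, arXiv:2208.12895.

\bibitem{HZ} D. Han and H. Zhang, \emph{On zero-sum subsequences of prescribed length}, Int. J. Number Theory 14 (2018), 167--191.

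\bibitem{He} X. He, \emph{Zero-sum subsequences of length $kq$ over finite abelian $p$-groups}, Discrete Math. 339 (2016), 399--407; arXiv:1503.06905.

\bibitem{HR} G. Heged\H{u}s and L. R\'onyai, \emph{Gr\"obner bases for complete uniform families}, J. Algebraic Combin. 17 (2003), 171--180.

\bibitem{Kubertin} S. Kubertin, \emph{Zero-sums of length $kq$ in $\Z_q^d$}, Acta Arith. 116 (2005), 145--152.

\bibitem{Olson} J. E. Olson, \emph{A combinatorial problem on finite Abelian groups, I}, J. Number Theory 1 (1969), 8--10.

\bibitem{Ronyai} L. R\'onyai, \emph{On a conjecture of Kemnitz}, Combinatorica 20 (2000), 569--573.

\bibitem{Sidorenko} A. Sidorenko, \emph{On generalized Erd\H{o}s--Ginzburg--Ziv constants for $\Z_2^d$}, arXiv:1808.06555.

\bibitem{Ward} H. N. Ward, \emph{A bound for divisible codes}, IEEE Trans. Inform. Theory 38 (1992), 191--194.

\bibitem{Weisman} C. S. Weisman, \emph{Some congruences for binomial coefficients}, Michigan Math. J. 24 (1977), 141--151.

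\bibitem{ZZ} H. Zhang and S. Zhang, \emph{Generalized Erd\H{o}s--Ginzburg--Ziv constants for finite abelian groups of rank three}, arXiv:2610.21577.

\end{thebibliography}
\end{document}
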